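\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\NN}{\mathbb N}
\newcommand{\ko}{\mathcal O}
\newcommand{\ks}{\mathcal S}
\newcommand{\kf}{\mathcal F}
\newcommand{\kd}{\mathcal D}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\title[Zero-cycles on Fano varieties of lines]{Zero-cycles on Fano varieties of lines:\\ a Calabi--Yau quotient and the K3 half}
\author{Claude}
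\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fano variety of lines in any smooth cubic fourfold dominates a Calabi--Yau fourfold, whose zero-cycles of degree zero are exactly the deepest part of the Bloch--Beilinson filtration. We also answer a question of Huybrechts in the negative: the K3 half of the surface of lines meeting a very general line has no Beauville--Voisin class. For all cubics in a dense Zariski open set, products of its primitive divisors satisfy no relation at all. The proof rests on a version of Mumford's theorem for algebraic classes, obtained from the Ax--Schanuel theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset\PP^5$ be a smooth complex cubic fourfold and $F=F(X)$ the hyperk\"ahler fourfold of its lines. As predicted by Beauville \cite{B2} and proved by Shen and Vial \cite{SV}, the group $A=\CH_0(F)$ has a natural decomposition
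\begin{equation}\label{eq:dec}
A=A_4\oplus A_2\oplus A_0,\qquad A_0=\ZZ\cdot c_F.
\end{equation}
The Voisin map $f\colon F\dashrightarrow F$ acts on the three summands by $4$, $-2$, and $1$.

Huybrechts \cite{H2} gave a geometric model for $A_2$. The surface $F_L\subset F$ of lines meeting a general line $L$ carries an involution, its anti-invariant part looks like a K3 surface, and $\CH_0(F_L)^-\simeq A_2$. His work leaves two problems open. His method does not reach the deepest part $A_4$. Also, it is not decided whether this `K3 half' has the basic property of the Chow ring of a K3 surface, the existence of a Beauville--Voisin class. We settle both.

\subsection{}
The model for $A_4$ is a quotient of $F$. Let
$$Y\longrightarrow X$$
be the double cover branched along the intersection of $X$ with its Hessian sextic, and let $\tilde Y$ be a desingularisation of $Y$.

\begin{thm}\label{thm:CY}
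Let $X$ be any smooth cubic fourfold.
\begin{enumerate}
\item The variety $Y$ is a Calabi--Yau fourfold: it is irreducible with canonical singularities, $\omega_Y\simeq\ko_Y$, and $H^0(\tilde Y,\Omega^i)=0$ for $i=1,2,3$.
\item There is a dominant rational map $\phi\colon F\dashrightarrow Y$ of degree $12$ such that
\begin{equation}\label{eq:RH}
\phi^*\phi_*z=4z+2f_*z+6\deg(z)\,c_F\qquad\text{for all }z\in A.
\end{equation}
\item The map $\phi_*\colon A\to\CH_0(\tilde Y)$ is surjective with kernel $A_2$. In particular,
$$A_4\simeq\CH_0(\tilde Y)_{\hom}.$$
\end{enumerate}
\end{thm}

Combined with \cite{H2}, this turns \eqref{eq:dec} into
$$\CH_0(F)\simeq\CH_0(\tilde Y)\oplus\CH_0(F_L)^-.$$
Formula \eqref{eq:RH} is an instance of the Riemann--Hurwitz formula. It also yields a short new proof of the splitting $A_{\hom}=A_4\oplus A_2$; see Remark~\ref{rem:SV}.

\subsection{}
On a K3 surface, products of two divisors span a subgroup of rank one of the Chow group \cite{BV}. Huybrechts proved that products of primitive anti-invariant divisors on $F_L$ become proportional after push-forward to $F$; see \cite[Theorem~1.2]{H2}. He asked whether they are multiples of a single class already on $F_L$; see \cite[Remark~1.3]{H2} and the closing remark there, where he expresses doubts. We show that the property fails as badly as it can.

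\begin{thm}\label{thm:BV}
There is a dense Zariski open set $B\subset|\ko_{\PP^5}(3)|$ such that, for every $X\in B$ and the very general line $L\subset X$, the intersection product
$$S^2\CH^1(F_L)^-_{\pr}\otimes\QQ\longrightarrow\CH_0(F_L)\otimes\QQ$$
is injective. Thus, if $\rho(F)\geq3$, the K3 half of $F_L$ has no Beauville--Voisin class.
\end{thm}

It matters that $B$ is Zariski open, since the very general cubic has no primitive divisors. By the density of Noether--Lefschetz loci, every Picard number $1\leq\rho(F)\leq21$ occurs in $B$. For $\rho(F)=21$ the products span a group of rank $210$ on $F_L$, whose image in $\CH_0(F)$ has rank one.

\subsection{}
Theorem~\ref{thm:BV} follows from a general statement about families of surfaces. Consider smooth surjective morphisms with connected fibres
$$\ks\stackrel{p}{\longrightarrow}U\longrightarrow B$$
of smooth irreducible quasi-projective varieties. Assume that $p$ is projective and that its fibres $S_u$ are surfaces with $b_1=0$. Let $\VV\subset R^2p_*\QQ$ be a subvariation of Hodge structures orthogonal to a relatively ample class. For $b\in B$, a class $\gamma\in H^4(\ks_b,\QQ)$ of degree zero on the fibres of $p$ has a Leray class in $H^2(U_b,R^2p_*\QQ)$. We denote its orthogonal projection by
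$$\delta(\gamma)\in H^2(U_b,\VV).$$
By \emph{shrinking} $U$ we mean replacing it by a dense Zariski open subset and $B$ by the image of this subset.

\begin{thm}\label{thm:Mumford}
Assume the following.
\begin{enumerate}
\item $h^{2,0}(\VV)\geq2$ and $\operatorname{rk}\VV\geq5$.
\item The Zariski closure of the monodromy group of $\VV$ contains $\SO(\VV_u)$.
\item On the general fibre $U_b$, the period map of $\VV$ has generic rank at least two.
\end{enumerate}
Then, after shrinking $U$, the following holds for every $b\in B$. If $z\in\CH^2(\ks_b)\otimes\QQ$ has degree zero on the fibres and $\delta[z]\neq0$, then $z|_{S_u}\ne0$ in $\CH_0(S_u)\otimes\QQ$ for the very general $u\in U_b$. This remains true if $U$ is shrunk further.
\end{thm}

The point is that one open set works for all $b$. So $\delta$ becomes a morphism of local systems on $B$, and its non-vanishing on an algebraic class at a special point can be tested on a holomorphic form. Mumford's argument \cite{Mu} shows that a family of zero-cycles is non-trivial if it acts non-trivially on holomorphic forms. Here it suffices that its class generates a monodromy representation containing a form on which $\delta$ does not vanish.

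\begin{remark}
The trigonal curves of lines through a point, their ramification, and the relation to the Voisin map were studied by Gounelas and Kouvidakis \cite{GK}; see also \cite{Am}. So the geometric ingredients of $\phi$ are known, and what we add is \eqref{eq:RH} with its consequences. For cubic surfaces, the Hodge structure of the Hessian double cover was determined by Ikeda \cite{Ik}.

Detecting cycles by their Leray classes goes back to Nori \cite{No}, who needs complete intersections of large degree; see also \cite{GG}. Our use of the theorem of Bakker and Tsimerman \cite{BT} is modelled on the geometric Zilber--Pink theorem of Baldi, Klingler, and Ullmo \cite{BKU}. The monodromy is computed by the method of moments of Larsen and Katz \cite{Ka}.

We do not determine the complement of $B$ in Theorem~\ref{thm:BV}. Nor do we prove the conjectures of Beauville and Voisin for hyperk\"ahler fourfolds other than $F(X)$.
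\end{remark}

\section{Lines, triangles, and quintics}\label{sec:rec}

We collect the known facts that will be used. General references are \cite{H1,H2,H3}.

\subsection{}
Let $g$ be the Pl\"ucker class and $\sigma$ the symplectic form on $F$. For general $x\in X$, the lines through $x$ form a smooth curve $C_x\subset F$, and $g\cdot[C_x]=6c_F$.

The lines of the second type form a surface in $F$. For any other line $L$ there is a unique plane $P_L$ tangent to $X$ along $L$. If $P_L\not\subset X$, then $P_L\cap X=2L+f(L)$. This defines the Voisin map, which has degree $16$ and satisfies $f^*\sigma=-2\sigma$; see \cite{V2,AV}.

If $Z$ is smooth projective with $b_1(Z)=0$, then $\CH_0(Z)$ is torsion-free by Roitman's theorem and $\CH_0(Z)_{\hom}$ is a $\QQ$-vector space. As $\CH_0$ is a birational invariant, a dominant generically finite rational map induces a push-forward and a pull-back on it.

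\subsection{}\label{sec:quintic}
For general $L$, the surface $F_L$ is smooth with $b_1=0$. The involution $\iota$ sends a line $L'$ to the third line in the plane spanned by $L$ and $L'$. The line $L$ is a point of $F_L$, with $\iota(L)=f(L)$. The fixed points of $\iota$ are the sixteen lines $L'$ with $f(L')=L$.

If $L=\{y_0=\dots=y_3=0\}$, with coordinates $v,w$ on $L$, the equation of $X$ reads
\begin{equation}\label{eq:cubic}
\ell_1v^2+2\ell_2vw+\ell_3w^2+2q_1v+2q_2w+c,
\end{equation}
where $\ell_i,q_i,c$ are forms in $y$ of degrees $1,2,3$. The quotient $D_L=F_L/\iota\subset\PP^3$ is the discriminant of this conic bundle. Its equation is
\begin{equation}\label{eq:disc}
\Delta=c\cdot Q-P,\qquad Q=\ell_1\ell_3-\ell_2^2,
\end{equation}
where $P$ is a quintic that does not involve $c$. Completing the square shows that, over $Q\neq0$, the cubic \eqref{eq:cubic} is the sum of $\Delta/Q$ and a non-degenerate binary quadratic form. The singularities of $D_L$ are sixteen nodes, all on $Q=0$. So $H^2(F_L,\QQ)^+=H^2(D_L,\QQ)$ has $h^{2,0}=4$.

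Finally, restriction induces an isomorphism
\begin{equation}\label{eq:Pic}
\CH^1(F)_{\pr}\simeq\CH^1(F_L)^-_{\pr}.
\end{equation}
On $H^2(F,\QQ)_{\pr}$, the intersection form of $F_L$ is a non-zero multiple of the Beauville--Bogomolov form; see \cite[Theorem~0.2]{H1}.

\section{Lines through a point}

\subsection{}
Write $X\subset\PP(V)$ as $G(x,x,x)=0$ with $G$ symmetric trilinear. A point $x\in X$ is isotropic for the quadratic form $G_x=G(x,\cdot,\cdot)$. Its orthogonal $x^\perp$ is the five-dimensional affine tangent space. So $G_x$ defines a quadric surface
$$\Sigma_x\subset\PP(x^\perp/x)\simeq\PP^3,$$
on which $C_x$ is cut out by a cubic. The quadric is smooth if and only if the Hessian $\det G_x$ is non-zero. This holds for general $x$, because the Gauss map of $X$ is finite. Up to sign and squares, $\det G_x$ is the discriminant of $\Sigma_x$. Hence, away from the branch locus, $Y$ parametrises pairs consisting of a point $x$ and a ruling of $\Sigma_x$.

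A line in $\Sigma_x$ is a plane $\Pi\ni x$ on which $G_x$ vanishes. Equivalently, the cubic $G|_\Pi$ has multiplicity at least three at $x$. For general $x$, the curve $C_x$ is a smooth curve of bidegree $(3,3)$. It has genus four and canonical class $g|_{C_x}$. A point $y\in Y$ over $x$ therefore defines a morphism of degree three
$$\tau_y\colon C_x\longrightarrow\PP^1.$$
Its fibres are plane sections $\Pi\cap X$ consisting of three lines through $x$, counted with multiplicities.

\begin{lem}\label{lem:phi}
There is a dominant rational map $\phi\colon F\dashrightarrow Y$ whose fibre over a general point $y$ is the ramification divisor of $\tau_y$. This divisor consists of twelve distinct lines $L$. For each of them, $2L+f(L)$ is a fibre of $\tau_y$.
\end{lem}

\begin{proof}
Since $f^*\sigma=-2\sigma$, the fixed locus of $f$ is isotropic and so has dimension at most two. Hence, a general $x\in X$ lies neither on a line fixed by $f$ nor on a line of the second type.

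Let $y$ be either of the two points over $x$, and let $L\in C_x$ be a ramification point of $\tau_y$. The corresponding plane $\Pi$ is tangent along $L$, so $\Pi=P_L$ and the fibre of $\tau_y$ is $2L+f(L)$. As $f(L)\neq L$, the ramification is simple and $x=L\cap f(L)$. By Riemann--Hurwitz there are $6+6=12$ such lines. In particular, the rational map $F\dashrightarrow X$, $L\mapsto L\cap f(L)$, is dominant.

Conversely, let $L\in F$ be general and put $x=L\cap f(L)$, which is then a general point of $X$. The cubic $P_L\cap X=2L+f(L)$ has a triple point at $x$, so $P_L$ is a line in $\Sigma_x$. We define $\phi(L)$ to be $x$ together with the ruling containing this line. Then $\phi(L)=y$ if and only if $L$ is a ramification point of $\tau_y$. Both points over a general $x$ are attained, so $\phi$ is dominant and $Y$ is irreducible.
\end{proof}

\subsection{}
The theorem now follows by pushing the Riemann--Hurwitz formula forward to $F$.

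\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Let $L$ be general and $y=\phi(L)$. The ramification divisor of $\tau_y$ is linearly equivalent on $C_x$ to $K_{C_x}+2(2L+f(L))$. Since $K_{C_x}$ pushes forward to $g\cdot[C_x]=6c_F$, we get
$$\phi^*\phi_*[L]=6c_F+4[L]+2[f(L)].$$
The points of any dense open subset generate $A$. This proves (ii).

By \eqref{eq:RH}, the map $\phi^*\phi_*$ is zero on $A_2$ and is multiplication by $12$ on $A_4\oplus A_0$. As $\tilde Y$ is dominated by $F$, it has $b_1=0$, and so $\CH_0(\tilde Y)$ is torsion-free. Then $\phi_*\phi^*=12$ shows that $\phi^*$ is injective. Hence, $\ker\phi_*=\ker(\phi^*\phi_*)=A_2$. The map $\phi_*$ is surjective because $\phi$ is dominant. This proves (iii).

A correspondence that acts trivially on zero-cycles acts trivially on holomorphic forms by pull-back; see \cite{BS} or \cite[Section~10.2]{V1}. So \eqref{eq:RH} gives
$$\phi^*\phi_*\omega=4\omega+2f^*\omega$$
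for every holomorphic form $\omega$ on $F$ of positive degree. The right-hand side is $0$ for $\omega=\sigma$ and $12\sigma^2$ for $\omega=\sigma^2$. On forms, $\phi^*$ is injective and $\phi_*$ is surjective. Therefore, $h^{i,0}(\tilde Y)=0$ for $i=1,2,3$ and $h^{4,0}(\tilde Y)=1$.

Since $\omega_X\simeq\ko_X(-3)$ and the branch divisor lies in $|\ko_X(6)|$, the integral variety $Y$ is Gorenstein with $\omega_Y\simeq\ko_Y$. For the resolution $r\colon\tilde Y\to Y$, the subsheaf $r_*\omega_{\tilde Y}\subset\omega_Y\simeq\ko_Y$ is an ideal contained in the conductor. It has a non-zero global section, so it is all of $\ko_Y$. Hence, $Y$ is normal with canonical singularities. This proves (i).
\end{proof}

\begin{remark}\label{rem:SV}
The proof of \eqref{eq:RH} does not use \eqref{eq:dec}. From $(\phi^*\phi_*)^2=12\,\phi^*\phi_*$ we obtain
$$(f_*+2)(f_*-4)=0\quad\text{on }A_{\hom}.$$
This reproves the eigenspace decomposition $A_{\hom}=A_4\oplus A_2$ of \cite[Theorem~21.9]{SV}. The projector onto $A_4$ is the average $\frac1{12}\phi^*\phi_*$ over the fibres of $\phi$.
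\end{remark}

\begin{remark}
Let $T_y\in A$ be the class of a fibre of $\tau_y$. Then $\phi^*[y]=2T_y+6c_F$. So $A_4$ is generated by differences of triangles whose three lines pass through one point. The relations between these generators are exactly the rational equivalences on $\tilde Y$.
\end{remark}

\section{Zero-cycles in families of surfaces}

In this section we prove Theorem~\ref{thm:Mumford} and keep its notation. Put $h=h^{2,0}(\VV)$.

\subsection{}
We use the following special case of the Ax--Schanuel theorem \cite[Theorem~1.1]{BT}. Consider a polarised integral variation of Hodge structures on a smooth connected algebraic variety $Z$. Let $D$ be the orbit of a period point under the real points of the connected algebraic monodromy group, and let $\check D$ be its compact dual. Suppose that a local period map sends an irreducible analytic germ $N\subset Z$ into an algebraic subvariety $W\subset\check D$, with
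$$\operatorname{codim}_ZN<\operatorname{codim}_{\check D}W.$$
Then the period map sends $N$ into a proper weak Mumford--Tate subdomain of $D$. Such a subdomain is an orbit $M(\mathbb R)\cdot x$, where $M$ is a normal $\QQ$-subgroup of the Mumford--Tate group $\MT(x)$.

\begin{lem}\label{lem:AS}
After shrinking $U$, the following holds for every $b\in B$: no non-zero rational class in $\VV$ stays of type $(1,1)$ along a germ of hypersurface in $U_b$.
\end{lem}

\begin{proof}
Shrink $U$ so that the period map has rank at least two along the fibres at every point. By \cite{Ve} we may also assume that $U\to B$ is topologically locally trivial. Then the monodromy group of $\VV|_{U_b}$ is normal in that of $\VV$. It is infinite, because the period map is not constant on $U_b$. The Lie algebra $\mathfrak{so}(\VV_u)$ is simple by (i). So the connected algebraic monodromy group on each $U_b$ is $\SO(\VV_u)$.

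Let $m=\dim U_b$. For $u\in U_b$ and a \emph{complex} class $\lambda\in F^1\VV_u$, let $N(u,\lambda)\subset U_b$ be the germ at $u$ along which the flat transport of $\lambda$ stays in $F^1$. In the total space of the algebraic vector bundle $F^1$ on $U$ consider
$$E=\{(u,\lambda)\mid\lambda^2\neq0,\ \dim N(u,\lambda)\geq m-1\}.$$

\begin{claim}
The set $E$ is Zariski closed in $\{\lambda^2\ne0\}$.
\end{claim}

Indeed, the Gauss--Manin connection and the Hodge filtration are algebraic. So, in \'etale coordinates along the fibres, the Taylor coefficients at $u$ of the equations of $N(u,\lambda)$ are regular functions of $(u,\lambda)$. An analytic local ring $(R,\mathfrak m)$ has dimension at least $d$ if and only if $\dim_\CC R/\mathfrak m^{k+1}\geq\binom{k+d}{d}$ for all $k$. Each of these inequalities bounds from above the rank of a matrix of Taylor coefficients, which is a closed condition. This proves the claim.

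The image of $E$ in $U$ is therefore constructible. We show that it contains no point $u$ with $\MT(\VV_u)\supset\SO(\VV_u)$. Suppose $(u,\lambda)\in E$ for such a point $u\in U_b$.

Here $\check D$ is a component of the Grassmannian of isotropic $h$-planes. The condition $\lambda\in F^1$ says that the $h$-plane lies in $\lambda^\perp$. As $\lambda^\perp$ is non-degenerate, this defines a subvariety of pure codimension $h\geq2$. Apply Ax--Schanuel on $Z=U_b$ to a component $N$ of $N(u,\lambda)$ of codimension at most one. It is mapped into a proper subdomain $M(\mathbb R)\cdot x$.

This subdomain contains the period of $u$, so $\MT(x)\supset\MT(\VV_u)\supset\SO(\VV_u)$. Hence, the normal subgroup $M$ either contains $\SO(\VV_u)$ or consists of scalars. The first case is excluded because the subdomain is proper. In the second case the period map is constant on $N$, although its fibres in $U_b$ have codimension at least two. This is a contradiction.

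By (ii), the very general $u$ satisfies $\MT(\VV_u)\supset\SO(\VV_u)$; see \cite{An}. So the constructible image of $E$ is not dense, and we remove its closure from $U$. To conclude, note that a non-zero rational $(1,1)$-class $\lambda$ in $\VV$ has $\lambda^2<0$.
\end{proof}

\subsection{}
The property in Lemma~\ref{lem:AS} is preserved by further shrinking, and it is all that we need.

\begin{proof}[Proof of Theorem~\ref{thm:Mumford}]
The set of $u\in U_b$ with $z|_{S_u}=0$ is a countable union of closed subsets. Suppose that it is all of $U_b$. By Bloch and Srinivas, see \cite{BS} or \cite[Theorem~10.19]{V1}, the class $z$ is then supported over a divisor $Z\subset U_b$. Removing a closed subset of codimension at least two from $U_b$ does not change $H^2(U_b,\VV)$, so we may assume that $Z$ is smooth.

Write $z=i_*z'$, where $i\colon p^{-1}(Z)\to\ks_b$ is the inclusion and $z'$ is a divisor class. Then $\delta[z]$ is the image under the Gysin map
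$$H^0(Z,\VV)\longrightarrow H^2(U_b,\VV)$$
of the section $u\mapsto\pr_{\VV}[z'|_{S_u}]$. This section is rational and of type $(1,1)$ along $Z$, so it vanishes by Lemma~\ref{lem:AS}. Hence, $\delta[z]=0$, contrary to the assumption.
\end{proof}

\section{Lines intersecting a varying line}

Let $\kf$ be the smooth irreducible variety of all pairs $(X,L)$ with $L$ a line in a cubic $X\subset\PP^5$. Over a dense open subset $U\subset\kf$, the cubic is smooth and the surfaces $F_L$ form a smooth projective family $p\colon\ks\to U$. Let $B\subset|\ko(3)|$ be the image of $U$. If $b\in B$ corresponds to $X$, then $U_b$ is open in $F=F(X)$. The points of $\ks_b$ are the pairs $(L,L')$ with $L'\in F_L$.

Decompose the invariant cohomology orthogonally as
$$(R^2p_*\QQ)^+=\VV\oplus\NN,$$
where $\NN$ is the local system of classes that are of type $(1,1)$ everywhere. At the very general point, $\VV$ is the transcendental part of $H^2(D_L,\QQ)$. It has $h^{2,0}=4$ and hence rank at least eight. So assumption (i) of Theorem~\ref{thm:Mumford} holds. We check the other two and then compute $\delta$.

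\subsection{}
To bound the rank of the period map, we let the cubic acquire six nodes. The periods of the vanishing cycles then recover the images of the nodes under the projection from $L$.

\begin{lem}\label{lem:rank}
On the general fibre $U_b$, the period map of $\VV$ has generic rank at least three.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_6$ be coordinates on $V$, with coordinate points $e_1,\dots,e_6$. Let $\mathbb G^\circ$ be the set of lines $L\subset\PP^5$ on which the restrictions $\lambda_i=x_i|_L$ are pairwise linearly independent. For such $L$, the images $\bar e_i\in\PP(V/L)=\PP^3$ are in general linear position. Their configuration defines a smooth map
$$\mu\colon\mathbb G^\circ\longrightarrow\mathcal M=\{\text{six points of $\PP^3$ in general position}\}/\PGL_4$$
onto a threefold. As $L$ is the kernel of $V\to V/L$, the fibres of $\mu$ are the orbits of the diagonal torus.

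Let $\Lambda$ be the space of cubic forms spanned by the square-free monomials. All its members are singular at the $e_i$, and the general one has ordinary nodes there. The pairs $(G,L)\in\Lambda\times\mathbb G^\circ$ with $G|_L=0$ form a vector bundle over $\mathbb G^\circ$. Consider two open conditions on such a pair:
\begin{itemize}
\item[(a)] each binary quadric $\partial_iG|_L$ has two distinct roots;
\item[(b)] the six binary cubics $\lambda_i\cdot\partial_iG|_L$ span $H^0(L,\ko(3))$.
\end{itemize}
Both hold for
$$G=x_4x_5(a_1x_1+a_2x_2+a_3x_3)+x_1x_2(a_4x_4+a_5x_5+a_6x_6),$$
where the $a_i\neq0$ are chosen so that the two brackets vanish on $L$. Indeed, $\partial_iG|_L$ equals $a_i\lambda_4\lambda_5$ for $i\leq3$ and $a_i\lambda_1\lambda_2$ for $i\geq4$, and these two quadrics are coprime.

Put $X_0=\{G=0\}$. Condition (b) says that the differential $T_L\mathbb G^\circ\to H^0(L,\ko(3))$ of the equations of $F(X_0)$ is surjective already on the tangent space of the torus orbit. Hence, $\kf\to|\ko(3)|$ is smooth at $(X_0,L)$, and $\mu|_{F(X_0)}$ has rank three at $L$. By smoothness, $L$ deforms with $G$. So we can choose a pair $s_0=(X_0,L)$ satisfying (a) and (b) for which the $e_i$ are ordinary nodes of $X_0$.

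Condition (a) means $Q(\bar e_i)\neq0$. By Section~\ref{sec:quintic}, the discriminant quintic of $s_0$ then has an ordinary node at $\bar e_i$. Let $s$ vary in a small analytic neighbourhood of $s_0$ in $\kf$. The Morse lemma with parameters gives coordinates $\zeta$ near $\bar e_i$, depending holomorphically on $s$, in which
$$\Delta_s=\zeta_1^2+\zeta_2^2+\zeta_3^2-t_i(s).$$
Here $t_i(s)\neq0$ if the cubic is smooth. A linear form $\xi$ on $\PP^3$ defines a two-form on the quintic,
$$\omega_\xi=\Res(\xi\,\Omega_{\PP^3}/\Delta_s)=\Res\bigl(a_{i,\xi}(\zeta,s)\,d\zeta/\Delta_s\bigr).$$
Its integral over the vanishing sphere $\zeta\in\sqrt{t_i}\cdot S^2$ is, up to a constant, $\sqrt{t_i}\cdot\pi_i(s)(\xi)$, where
$$\pi_i(s)(\xi)=\int_{S^2}a_{i,\xi}\bigl(\sqrt{t_i}\,n,s\bigr)\,dn.$$
This expression is even in $\sqrt{t_i}$ and hence holomorphic in $s$. Where $t_i=0$, the functional $\pi_i(s)$ is a non-zero multiple of evaluation at the node. Therefore,
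$$\tilde\mu(s)=\bigl([\pi_1(s)],\dots,[\pi_6(s)]\bigr)\in\mathcal M$$
is holomorphic near $s_0$ and agrees with $\mu$ on $F(X_0)$. So it has rank three along all nearby fibres of $\kf\to|\ko(3)|$.

For $s\in U$, the six spheres lie in the smooth locus of the quintic and define locally flat linear forms on $\VV$. The point $\tilde\mu(s)$ is determined by their restrictions to $H^{2,0}$. Hence, on $U$ the map $\tilde\mu$ factors locally through the period map.
\end{proof}

\subsection{}
For the monodromy we use Larsen's alternative \cite[Theorem~1.1.6]{Ka}. Let $H\subset{\rm O}(W)$ be a reductive subgroup, with $\dim W\geq3$. If $\dim(W^{\otimes4})^H=3$, then $H$ is finite or contains $\SO(W)$.

\begin{lem}\label{lem:mon}
The Zariski closure of the monodromy group of $\VV$ contains $\SO(\VV_u)$.
\end{lem}

\begin{proof}
The closure is reductive by Deligne's semisimplicity theorem and infinite by Lemma~\ref{lem:rank}. The intersection form gives three independent invariants in $\VV^{\otimes4}$. It suffices to show that there are no others, and this can be checked on a subfamily.

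In \eqref{eq:cubic}, fix very general $\ell_i,q_i$ and let $c$ vary in the affine space $C$ of cubic forms on $\PP^3$. Over a dense open subset $C^\circ\subset C$, the minimal resolutions of the quintics \eqref{eq:disc} form a smooth projective family $\kd\to C^\circ$. For very general $c$, the space $\VV_c\subset H^2(\kd_c,\QQ)$ is orthogonal to all curves.

Let $k\in\{2,4\}$, and let $\theta\in\VV_c^{\otimes k}\subset H^{2k}(\kd_c^k,\QQ)$ be invariant. By the theorem of the fixed part \cite[II, 4.1.1]{De}, it is the restriction of a class $\bar\theta$ on a smooth compactification of the fibre power $\kd^k$.

Let $O\subset\kd^k$ be the open set where the $k$ points are distinct and satisfy $Q\neq0$. A point $y$ with $Q(y)\ne0$ lies on the quintic if and only if $c(y)=P(y)/Q(y)$. Any four distinct points impose independent conditions on cubics. Hence, $O$ is open in an affine bundle over the configuration space of $k$ points in $\PP^3\setminus\{Q=0\}$. It follows that the lowest weight part $W_{2k}H^{2k}(O,\QQ)$ is spanned by monomials in the $k$ hyperplane classes. These classes vanish on the complement of $Q=0$. Therefore, $\bar\theta|_O=0$.

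By \cite[III, 8.2.8]{De}, the class $\bar\theta$ is a sum of Gysin images from desingularisations of the components of the complement of $O$. Restrict this sum to the very general fibre and project to $\VV_c^{\otimes k}$. There are three kinds of components.
\begin{itemize}
\item Components that do not dominate $C$ contribute nothing.
\item Components on which one of the points lies over $Q=0$ contribute nothing, since $\VV_c$ is orthogonal to all curves.
\item The diagonal where the $i$-th and $j$-th points agree contributes the dual of the intersection form in the slots $i,j$, tensored with an invariant of $\VV_c^{\otimes(k-2)}$.
\end{itemize}
So the invariants form a line for $k=2$, and then a space of dimension at most three for $k=4$.
\end{proof}

\subsection{}
Now Theorem~\ref{thm:Mumford} applies. Shrink $U$ so that its conclusion holds and $U\to B$ is topologically locally trivial. Let $e\colon\ks_b\to F$ be the map $(L,L')\mapsto L'$. Let
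$$S^2_0\subset S^2H^2(F,\QQ)_{\pr}$$
be the kernel of the contraction with the Beauville--Bogomolov form. By Section~\ref{sec:quintic}, it consists exactly of the classes of degree zero on $F_L$.

\begin{lem}\label{lem:delta}
For every $b\in B$, the map $S^2_0\to H^2(U_b,\VV)$, $\eta\mapsto\delta(e^*\eta)$, is injective.
\end{lem}

\begin{proof}
As $b$ varies, these maps form a morphism of local systems on $B$. The monodromy group of cubic fourfolds has finite index in the orthogonal group of the primitive lattice \cite{B1}. So $S^2_0$ is irreducible, and it is enough to show that the map is not zero. We extend scalars to $\CC$ and show that $\delta(e^*\sigma^2)\neq0$.

Suppose otherwise, and consider the $\iota$-invariant four-form
$$\Theta=e^*\sigma^2+\iota^*e^*\sigma^2$$
on $\ks_b$. It extends holomorphically to any smooth compactification. Its Leray class lies in $H^2(U_b,\VV_\CC)\oplus H^2(U_b,\NN_\CC)$, and the first component vanishes by assumption.

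The second component vanishes, too. Indeed, after a finite \'etale cover of $U_b$, the local system $\NN$ is spanned by classes of divisors $d_j$ on the total space. The component is then determined by the classes $p_*([\Theta]\cup d_j)$. Computed on smooth compactifications, these have Hodge type $(3,-1)$, so they are zero.

As $R^1p_*\QQ=0$, it follows that $[\Theta]=p^*\theta$ for some $\theta\in H^4(U_b,\CC)$. We pull this equality back in two ways, using $f^*\sigma^2=4\sigma^2$. Along the section $L\mapsto(L,L)$ we have $\iota(L)=f(L)$, so
$$\theta=\sigma^2+f^*\sigma^2=5\sigma^2.$$
The rational map $L'\mapsto(f(L'),L')$ takes values in the fixed locus of $\iota$, so
$$2\sigma^2=f^*\theta=20\sigma^2$$
in the cohomology of a dense Zariski open subset of $F$. But a non-zero holomorphic form on $F$ has a non-zero class on every such subset. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
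Let $B$ be as above, and let $X$ correspond to any point $b\in B$. Take a non-zero $\eta\in S^2\CH^1(F)_{\pr}\otimes\QQ$. Its cohomology class in $S^2H^2(F,\QQ)_{\pr}$ is non-zero as well.

If $\eta|_{F_L}$ has non-zero degree, it is non-zero. Otherwise, $[\eta]\in S^2_0$, and $\delta[e^*\eta]\ne0$ by Lemma~\ref{lem:delta}. Then Theorem~\ref{thm:Mumford} shows that $\eta|_{F_L}\neq0$ in $\CH_0(F_L)\otimes\QQ$ for the very general $L\in U_b$.

There are only countably many $\eta$, so the very general $L$ works for all of them at once. By \eqref{eq:Pic}, this is the asserted injectivity. The image has dimension $\rho(F)(\rho(F)-1)/2$, which is greater than one for $\rho(F)\geq3$.
\end{proof}

\begin{remark}
The divisors in Theorem~\ref{thm:BV} are anti-invariant, but their products are invariant and are detected on the quintic $D_L$. For a variation of K3 type, an extra Hodge class is a condition of codimension one, and a non-zero Leray class can be supported on such divisors. The quintic has four holomorphic two-forms, and Lemma~\ref{lem:AS} leaves no divisors of this kind. This is why the K3 half behaves like a K3 surface additively but not multiplicatively.
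\end{remark}

\end{document}
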